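\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ggo}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\pg}{\mathfrak p}
\newcommand{\mca}{\mathcal M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Prescribed Ricci curvature for naturally reductive metrics on non-compact simple Lie groups: a one-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Arroyo, Gould and Pulemotov on the existence and non-uniqueness of naturally reductive metrics with prescribed Ricci curvature on a non-compact simple Lie group. The argument rests on one concave function of one variable. It also determines the exact number of solutions.
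\end{abstract}

\section{Introduction}

Given a symmetric (0,2)-tensor field $T$ on a manifold, the prescribed Ricci curvature problem asks for a Riemannian metric $g$ and a constant $c$ with
\begin{equation}\label{PRC}
\Ric(g)=cT.
\end{equation}
The idea of treating $c$ as an unknown is due to Hamilton~\cite{Ham} and DeTurck~\cite{DeT}. On compact homogeneous spaces, Pulemotov~\cite{Pul} identified the solutions for positive-definite $T$, up to scaling, with the critical points of the scalar curvature $S$ under the constraint $\tr_gT=1$. Most general existence results in that setting are obtained by maximising $S$; see~\cite{GP,APZ,PZ} and the survey~\cite{BP}.

Arroyo, Gould and Pulemotov~\cite{AGP} extended this method to left-invariant naturally reductive metrics on a non-compact simple Lie group. Their main theorem, \cite[Theorem~5.10]{AGP}, has three parts. One inequality for $T$ produces a solution of~\eqref{PRC}. Adding a second inequality produces another solution. Finally, when the maximal compact subalgebra has two summands, a multiple root of a certain cubic produces a solution. The proof in~\cite{AGP}, which is the only one we know of, treats the constraints $\tr_gT=1$, $-1$ and $0$ separately. It requires a variational principle, two compactness lemmas controlling the ways a metric can degenerate, an asymptotic analysis along a test curve, and a classification of critical points.

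Our proof uses none of these. For fixed $c$, all the components of~\eqref{PRC} but one determine $g$ up to scaling, and the last one becomes a scalar equation $F(c)=0$. This reduction appears in~\cite[Section~4]{AGP}, where it is set aside because the equation is hard to handle algebraically. What we add is that the equation need not be solved. The function $F$ is strictly concave, and its derivative is $\tr_gT$. The first inequality of~\cite{AGP} makes $F$ positive at its maximum, and the second makes $F$ negative at the left end of its domain. Each of these facts takes a single estimate, and the intermediate value theorem then supplies the solutions.

Direct methods have been used before on problems with few unknowns. Examples include Buttsworth's work on three-dimensional unimodular groups~\cite{But}, Gaskins's work on non-compact spaces with two isotropy summands~\cite{Gas}, and the two-summand cases in~\cite[Proposition~4.1]{APZ} and~\cite[Proposition~6.1]{AGP}. The argument below is insensitive to the number of summands. It also yields more than~\cite[Theorem~5.10]{AGP}: there are never more than two solutions up to scaling, and the signs of two values of $F$ tell how many there are.

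Section~\ref{sec_nat} fixes notation, and Section~\ref{sec_Ric} derives the curvature formulas. The main theorem is stated and proved in Section~\ref{sec_main}. Section~\ref{sec_var}, which that proof does not use, recovers the variational theorems of~\cite{AGP} by completing a square. Section~\ref{sec_ex} contains two examples. We assume no result of~\cite{AGP}; references to it follow the arXiv version.

\section{Naturally reductive metrics}\label{sec_nat}

Let $G$ be a connected non-compact simple Lie group, $\ggo$ its Lie algebra, and $B$ the Killing form. Fix a Cartan decomposition $\ggo=\pg\oplus\kg$, and let $K$ be the connected subgroup with Lie algebra~$\kg$. We use the following standard facts; see~\cite{Hel}. The form $Q=B|_\pg-B|_\kg$ is an inner product. With respect to $Q$, the operator $\ad X$ is skew-symmetric for $X\in\kg$ and symmetric for $X\in\pg$. The action of $\kg$ on $\pg$ is irreducible. There is a $Q$-orthogonal splitting
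\[
\kg=\kg_1\oplus\cdots\oplus\kg_{r+s},\qquad s\in\{0,1\},
\]
where $\kg_1,\ldots,\kg_r$ are simple ideals and $\kg_{r+1}$, if present, is the one-dimensional centre. Sums over $i$ always run from $1$ to $r+s$.

Let $\mca_K$ be the set of left-invariant metrics
\begin{equation}\label{metric}
g=\beta Q|_\pg+\sum_i\alpha_iQ|_{\kg_i},\qquad \beta,\alpha_i>0.
\end{equation}
By a theorem of Gordon~\cite[Section~5]{Gor}, these are the left-invariant metrics that are naturally reductive with respect to $G\times K$. We work only with the description~\eqref{metric}, and we write $x_i=\alpha_i/\beta$.

The Killing form of $\kg_i$ equals $\kappa_iB|_{\kg_i}$ for some constant $\kappa_i$, which vanishes only for the centre. Put
\[
n=\dim\pg,\qquad d_i=\dim\kg_i,\qquad e_i=d_i(1-\kappa_i).
\]
Let $|\cdot|$ and $\|\cdot\|$ be the norm and the Hilbert--Schmidt norm defined by~$Q$. If $X$ lies in $\kg$ or in $\pg$, then $\|\ad X\|^2=|B(X,X)|=|X|^2$. Hence, for $Z=\sum_iZ_i$ with $Z_i\in\kg_i$,
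\begin{equation}\label{norms}
\big\|(\ad Z)|_{\kg_i}\big\|^2=\kappa_i|Z_i|^2,\qquad
\big\|(\ad Z)|_{\pg}\big\|^2=\sum_i(1-\kappa_i)|Z_i|^2.
\end{equation}
In particular, $0\le\kappa_i\le1$. If $\kappa_i$ were $1$, then $\kg_i$ would commute with $\pg$ and be an ideal of~$\ggo$. Thus $\kappa_i<1$ and $e_i>0$.

\section{The Ricci curvature}\label{sec_Ric}

The formulas of this section are those of~\cite[Section~3]{AGP}, and their compact counterparts are due to D'Atri and Ziller~\cite{DZ}. We include a derivation to keep the paper self-contained. The forms $A_i$ used in it go back to~\cite{Jen,DZ}.

\begin{proposition}\label{prop_Ric}
We have $\sum_ie_i=n/2$. The Ricci curvature and the scalar curvature of the metric~\eqref{metric} are
\begin{align}
\Ric(g)&=-\frac1{2n}\Big(n+\sum_ie_ix_i\Big)Q|_\pg
+\frac14\sum_i\big(\kappa_i+(1-\kappa_i)x_i^2\big)Q|_{\kg_i},\label{Ric}\\
S(g)&=\frac1{4\beta}\bigg(\sum_i\Big(\frac{d_i\kappa_i}{x_i}-e_ix_i\Big)-2n\bigg).\label{scal}
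\end{align}
\end{proposition}

\begin{proof}
Formula~\eqref{scal} is the $g$-trace of~\eqref{Ric}. In proving~\eqref{Ric}, we may assume $\beta=1$. Rescale $Q$-orthonormal bases of $\pg$ and of the $\kg_i$ to obtain a $g$-orthonormal basis $(u_a)$ of~$\ggo$. Every left-invariant metric on a unimodular Lie group satisfies
\begin{equation}\label{Besse}
\Ric(g)(X,X)=-\frac12B(X,X)-\frac12\sum_ag([X,u_a],[X,u_a])+\frac14\sum_{a,b}g([u_a,u_b],X)^2;
\end{equation}
see~\cite[Corollary~7.38]{Bss}. The Cartan involution is an automorphism preserving $g$, so $\Ric(g)(\pg,\kg)=0$.

Let $X=\sum_iX_i$ with $X_i\in\kg_i$. Since $\ad X$ is skew-symmetric for $g$, the first two terms in~\eqref{Besse} cancel. With $Z=\sum_ix_iX_i$, the invariance of $B$ gives $g([u_a,u_b],X)=\pm Q([Z,u_a],u_b)$. Therefore, by~\eqref{norms},
\[
4\Ric(g)(X,X)=\big\|(\ad Z)|_\pg\big\|^2+\sum_ix_i^{-2}\big\|(\ad Z)|_{\kg_i}\big\|^2
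=\sum_i\big((1-\kappa_i)x_i^2+\kappa_i\big)|X_i|^2.
\]

Now let $X\in\pg$. The operator $\ad X$ interchanges $\pg$ and $\kg$. Its blocks $\kg_i\to\pg$ and $\pg\to\kg_i$ are $Q$-adjoint, so they have the same squared norm, which we call $A_i(X)$. The second term in~\eqref{Besse} is $-\frac12\sum_i(x_i+x_i^{-1})A_i(X)$. The third is $\frac12\sum_ix_i^{-1}A_i(X)$, because $g([u_a,u_b],X)=\pm Q([X,u_a],u_b)$. Thus
\[
\Ric(g)(X,X)=-\frac12|X|^2-\frac12\sum_ix_iA_i(X),\qquad 2\sum_iA_i(X)=\|\ad X\|^2=|X|^2.
\]
The sum of $A_i$ over a $Q$-orthonormal basis of $\pg$ equals the sum of $\|(\ad Z)|_\pg\|^2$ over a $Q$-orthonormal basis of $\kg_i$, which is $e_i$ by~\eqref{norms}. By irreducibility, the $\ad(\kg)$-invariant form $\Ric(g)|_\pg$ is a multiple of $Q|_\pg$. Taking traces in the last display finishes the proof of~\eqref{Ric} and gives $2\sum_ie_i=n$.
\end{proof}

\section{Ricci curvature prescribed up to scaling}\label{sec_main}

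In view of~\eqref{Ric}, we fix a left-invariant tensor field
\[
T=-T_\pg Q|_\pg+\sum_iT_iQ|_{\kg_i},\qquad T_\pg,T_i>0.
\]
A \emph{solution} is a metric $g\in\mca_K$ that satisfies~\eqref{PRC} for some $c$. By~\eqref{Ric}, this $c$ is positive. Let $m$ be an index at which $\kappa_i/T_i$ is largest; note that $m\le r$ unless $r=0$. The two inequalities of~\cite{AGP} are
\begin{gather}
\sum_i\frac{n^2\kappa_iT_\pg^2-d_i^2(1-\kappa_i)T_i^2}{nT_\pg T_i}-2n<0,\label{H1}\\
\frac{\kappa_m\tr_QT}{T_m}<\dim\kg+d_m(1-\kappa_m)-3n.\label{H2}
\end{gather}
When $r+s=2$, we also set $\xi_0=d_2T_2/(nT_\pg)$ and $P(x)=a_3x^3+a_2x^2+a_1x+a_0$, where
\begin{align*}
a_3&=ne_2T_\pg,\\
a_2&=d_1e_1T_1-d_2e_2T_2+2n^2T_\pg-n^2\kappa_1T_\pg^2/T_1,\\
a_1&=-2nd_2T_2+2nd_2\kappa_1T_\pg T_2/T_1-nd_2\kappa_2T_\pg,\\
a_0&=d_2^2\kappa_2T_2-d_2^2\kappa_1T_2^2/T_1.
\end{align*}

The following is~\cite[Theorem~5.10]{AGP}, with ``at least'' improved to ``exactly'' in statements~2 and~3.

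\begin{theorem}\label{thm_main}
Count solutions up to scaling.
\begin{enumerate}
\item Under condition~\eqref{H1}, there is at least one solution.
\item Under conditions~\eqref{H1} and~\eqref{H2}, there are exactly two solutions.
\item If $r+s=2$ and $P$ has a multiple root $\xi>\xi_0$, there is exactly one solution.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{AGP}, the hypothesis of statement~3 is split into four cases, expressed through the discriminant of $P$ and the classical formulas for its roots. These cases say that $P(x)=a_3(x-\xi)^2(x-\rho)$ with, respectively,
\begin{equation}\label{cases}
\xi_0<\xi=\rho,\qquad \rho\le\xi_0<\xi,\qquad \xi_0<\rho<\xi,\qquad \xi_0<\xi<\rho.
\end{equation}
Their union is our hypothesis.
\end{remark}

\subsection{Reduction to one variable}

Put $c_0=\kappa_m/(4T_m)$. For $c\ge c_0$, define
\[
x_i(c)=\sqrt{\frac{4cT_i-\kappa_i}{1-\kappa_i}},\qquad
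F(c)=\frac n2-ncT_\pg+\frac12\sum_ie_ix_i(c).
\]
By~\eqref{Ric}, a metric $g\in\mca_K$ satisfies~\eqref{PRC} on $\kg$ if and only if $c>c_0$ and $g$ is a multiple of
\[
g_c=Q|_\pg+\sum_ix_i(c)Q|_{\kg_i}.
\]
The same formula gives
\begin{equation}\label{defect}
\Ric(g_c)-cT=-\frac{F(c)}nQ|_\pg.
\end{equation}
Thus, up to scaling, the solutions are the metrics $g_c$ with $c>c_0$ and $F(c)=0$. Differentiating $F$, we obtain the key identity
\begin{equation}\label{key}
F'(c)=\sum_i\frac{d_iT_i}{x_i(c)}-nT_\pg=\tr_{g_c}T.
\end{equation}
Each $x_i(c)$ increases strictly to infinity, and $x_m(c_0)=0$. Hence $F'$ decreases strictly from $+\infty$ to $-nT_\pg$ on $(c_0,\infty)$. Let $c_*$ be its unique zero.

\begin{proposition}\label{prop_count}
Up to scaling, there is at most one solution $g$ for each sign of $\tr_gT$. A solution with
\begin{enumerate}
\item $\tr_gT<0$ exists if and only if $F(c_*)>0$;
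\item $\tr_gT>0$ exists if and only if $F(c_0)<0<F(c_*)$;
\item $\tr_gT=0$ exists if and only if $F(c_*)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{key}, the three types of solution correspond to the zeros of $F$ in $(c_*,\infty)$, in $(c_0,c_*)$ and at $c_*$. The continuous function $F$ increases strictly on $[c_0,c_*]$ and decreases strictly to $-\infty$ on $[c_*,\infty)$. Apply the intermediate value theorem.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\emph{Statement 1.} At $c=c_*$, the positive numbers $d_iT_i/x_i(c)$ in~\eqref{key} add up to $nT_\pg$. Hence $x_i(c_*)\ge d_iT_i/(nT_\pg)$. Take the trace of~\eqref{defect} at $c_*$, where $\tr_{g_c}T=0$, and use~\eqref{scal}:
\begin{equation}\label{est1}
-4F(c_*)=4S(g_{c_*})\le\sum_i\Big(\frac{n\kappa_iT_\pg}{T_i}-\frac{d_ie_iT_i}{nT_\pg}\Big)-2n.
\end{equation}
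Condition~\eqref{H1} says that the right-hand side is negative. So $F(c_*)>0$, and Proposition~\ref{prop_count} gives a solution with $\tr_gT<0$.

\medskip
\emph{Statement 2.} Using $2x\le1+x^2$ for $i\ne m$, together with $x_m(c_0)=0$, we get
\[
2\sum_ie_ix_i(c_0)\le\sum_ie_i\big(1+x_i(c_0)^2\big)-e_m=\sum_i(4c_0d_iT_i+2e_i-d_i)-e_m.
\]
Since $2\sum_ie_i=n$ and $\tr_QT=\sum_id_iT_i-nT_\pg$, this means
\begin{equation}\label{est2}
4F(c_0)\le4c_0\tr_QT+3n-\dim\kg-e_m.
\end{equation}
Condition~\eqref{H2} says that the right-hand side is negative. So $F(c_0)<0<F(c_*)$, and Proposition~\ref{prop_count} gives exactly two solutions, one with $\tr_gT<0$ and one with $\tr_gT>0$.

\medskip
\emph{Statement 3.} The metrics with $\beta=1$ and $\tr_gT=0$ form a curve $(h_x)_{x>\xi_0}$, given by
\[
x_1=\frac{d_1T_1x}{u},\qquad x_2=x,\qquad\text{where } u=nT_\pg x-d_2T_2>0.
\]
Substitution into~\eqref{scal} yields
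\begin{equation}\label{cubic}
-4xu\,S(h_x)=d_1e_1T_1x^2+u(e_2x^2+2nx-d_2\kappa_2)-\frac{\kappa_1u^2}{T_1}=P(x).
\end{equation}
Define $\lambda_1$ and $\lambda_2$ by $\Ric(h_x)|_{\kg_i}=\lambda_iT|_{\kg_i}$. Formulas~\eqref{Ric} and~\eqref{scal} give $\partial S/\partial x_i=-\lambda_id_iT_i/x_i^2$. As $d_1T_1/x_1+d_2T_2/x_2$ is constant along the curve,
\begin{equation}\label{dS}
\frac d{dx}S(h_x)=(\lambda_1-\lambda_2)\frac{d_2T_2}{x^2}.
\end{equation}
By~\eqref{cubic}, both $S(h_x)$ and its derivative vanish at $x=\xi$. At that point $\lambda_1=\lambda_2$, so $\Ric(h_\xi)-\lambda_1T$ is a multiple of $Q|_\pg$. Its $h_\xi$-trace is $S(h_\xi)=0$, so it vanishes. Thus $h_\xi$ is a solution with $\tr_{h_\xi}T=0$. By Proposition~\ref{prop_count}, $F(c_*)=0$ and there is no other solution.
\end{proof}

\begin{remark}
Two of the computations above have precedents in~\cite{AGP}. The lower bound on $x_i(c_*)$ is the trace-zero analogue of a step in Lemmas~5.4 and~5.6 of that paper, and~\eqref{cubic} is the way $P$ arises in its Section~5.4.
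\end{remark}

\section{Global maxima of the scalar curvature}\label{sec_var}

On the way to their main theorem, the authors of~\cite{AGP} prove several facts about the scalar curvature functional itself. We now show that these also follow without compactness arguments. Let $\mca_T^+$, $\mca_T^-$ and $\mca_T^0$ be the subsets of $\mca_K$ on which $\tr_gT$ equals $1$, $-1$ and $0$.

\begin{theorem}\label{thm_var}
For $\sigma\in\{+,-,0\}$ and $g\in\mca_T^\sigma$, the following are equivalent:
\begin{enumerate}
\item[(a)] $g$ is a solution;
\item[(b)] $g$ is a global maximum point of $S|_{\mca_T^\sigma}$;
\item[(c)] $g$ is a critical point of $S|_{\mca_T^\sigma}$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (c) is~\cite[Proposition~5.2]{AGP}. Their equivalence with (b) was noted in~\cite[Section~6]{AGP} for simple~$K$. The proof comes down to one identity.

\begin{lemma}\label{lem_square}
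Let $g,h\in\mca_K$, and denote the parameters of $h$ by $\tilde\beta$, $\tilde\alpha_i$ and $\tilde x_i$. Then
\[
\tr_h\Ric(g)-S(h)=\sum_i\frac{e_i(x_i-\tilde x_i)^2}{4\tilde\alpha_i}.
\]
\end{lemma}

\begin{proof}
Since $1/\tilde\beta=\tilde x_i/\tilde\alpha_i$, formula~\eqref{Ric} gives
\[
\tr_h\Ric(g)=-\frac n{2\tilde\beta}+\sum_i\frac{d_i\kappa_i+e_i(x_i^2-2x_i\tilde x_i)}{4\tilde\alpha_i}.
\]
Subtract the same equality with $g$ replaced by $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_var}]
If $\Ric(g)=cT$ and $h\in\mca_T^\sigma$, then Lemma~\ref{lem_square} shows that
\begin{equation}\label{max}
S(h)\le\tr_h\Ric(g)=c\tr_hT=c\tr_gT=S(g),
\end{equation}
with equality only when $h$ is a multiple of $g$. Thus (a) implies (b), which clearly implies~(c).

Assume (c). As in~\cite{PZ}, use the reciprocals $1/\tilde\beta$ and $1/\tilde\alpha_i$ as coordinates of $h\in\mca_K$. Then $h\mapsto\tr_hT$ and $h\mapsto\tr_h\Ric(g)$ are linear functions. The first is non-zero and has $\mca_T^\sigma$ as a level set. The second is the differential of $S$ at $g$, by Lemma~\ref{lem_square}. Since $g$ is critical, the second is a multiple of the first. Comparing coefficients gives $\Ric(g)=cT$.
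\end{proof}

The three statements below contain Theorems~5.5, 5.3 and~5.8 of~\cite{AGP}, respectively. The last one shows that three of the four cases in~\cite[Theorem~5.8]{AGP} are empty.

\begin{corollary}
The functional $S$ has the following properties.
\begin{enumerate}
\item Under condition~\eqref{H1}, it has a global maximum on $\mca_T^-$.
\item Under conditions~\eqref{H1} and~\eqref{H2}, it has a global maximum on $\mca_T^+$.
\item Let $r+s=2$. Then $S|_{\mca_T^0}$ has a critical point if and only if the second case in~\eqref{cases} holds; the other three cases never occur. This point is unique up to scaling. It is a global maximum and is not a local minimum.
\end{enumerate}
\end{corollary}

\begin{proof}
For statements~1 and~2, rescale the solutions found in the proof of Theorem~\ref{thm_main} and apply Theorem~\ref{thm_var}.

Let $r+s=2$. The critical points of $S|_{\mca_T^0}$ are the multiples of those $h_\xi$ that are solutions, and there is at most one such $\xi$ by Proposition~\ref{prop_count}. We saw that $h_\xi$ is a solution if $\xi>\xi_0$ is a multiple root of~$P$. Conversely, a solution $h_\xi$ has $\lambda_1=\lambda_2$ and $S(h_\xi)=0$, so $\xi$ is a multiple root by~\eqref{cubic} and~\eqref{dS}. In this situation,~\eqref{max} gives $S(h_x)<0$ for all $x>\xi_0$ other than~$\xi$. Hence $h_\xi$ is not a local minimum. Moreover, $P(x)=a_3(x-\xi)^2(x-\rho)$ is positive for all these $x$. As $a_3>0$, this forces $\rho\le\xi_0$.
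\end{proof}

\section{Examples}\label{sec_ex}

We finish by comparing~\eqref{H1} and~\eqref{H2} with the exact conditions in Proposition~\ref{prop_count}.

\begin{example}
Suppose $r+s=1$, as is the case when $K$ is simple. Then~\eqref{est1} and~\eqref{est2} are equalities. Since $e_1=n/2$, they read
\[
F(c_*)=\frac{d_1T_1^2+2nT_\pg(2T_1-\kappa_1T_\pg)}{8T_\pg T_1},\qquad
F(c_0)=\frac{n(2T_1-\kappa_1T_\pg)}{4T_1}.
\]
Proposition~\ref{prop_count} now reproduces the count in~\cite[Proposition~6.1]{AGP}.
\end{example}

\begin{example}
Let $G=\mathsf{SU}(1,2)$, so that $\kg=\mathfrak{su}(2)\oplus\mathbb R$, $n=4$, $d_1=3$, $d_2=1$ and $\kappa_2=0$. The equality $e_1+e_2=2$ gives $\kappa_1=\frac23$. Take $(T_\pg,T_1,T_2)=(5,1,10)$. The left-hand side of~\eqref{H1} is $\frac{40}3-\frac{13}{20}-8>0$, and~\eqref{H2} reads $-\frac{14}3<-7$. Thus both conditions fail. On the other hand, $c_0=\frac16$ and
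\[
F(c)=2-20c+\sqrt{3c-\tfrac12}+\sqrt{10c}.
\]
We have $F(c_0)=\sqrt{5/3}-\frac43<0$ and $F(0.169)=\sqrt{0.007}-0.08>0$. Hence there are exactly two solutions up to scaling, and $S$ has a global maximum on each of $\mca_T^+$ and $\mca_T^-$. This confirms the expectation, voiced in~\cite[Section~5.5]{AGP}, that these maxima can exist without~\eqref{H1} and~\eqref{H2}.
\end{example}

\end{document}
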